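\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\Bez}{\operatorname{Bez}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{An exact superposition formula and the range of amplitudes for finite-gap solutions of the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

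\begin{document}
\maketitle

\begin{abstract}
We prove that, after a real-analytic change of variables on the torus of phases, a finite-gap solution of the focusing Nonlinear Schr\"odinger equation is exactly the linear superposition $\sum_j b_je^{2\pi i\theta_j}$, where the $b_j$ are the imaginary parts of the branchpoints in the upper half plane. This contains the known formula for the maximal amplitude. It also determines, in every genus, the minimal amplitude, the Morse indices of the nonzero critical points and the topology of all level sets of the amplitude. In particular, it proves a conjecture of Bertola and Tovbis. The same formula holds for the defocusing equation.
\end{abstract}

\section{Introduction}

The focusing Nonlinear Schr\"odinger equation (fNLS)
\begin{equation}
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0
\end{equation}
has a large family of multi-phase solutions, found by Its and Kotlyarov \cite{IK} and known as finite-gap solutions. Each is built from finitely many spectral bands, and is often described informally as a nonlinear superposition of one mode per band. Their use as models of rogue waves \cite{BET} raises the question of which amplitudes can occur for given bands.

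Wright \cite{W1} found the largest and the smallest amplitude in genus two. For arbitrary genus, Bertola and Tovbis \cite[Theorem 1.2]{BT} showed that the largest amplitude is $\sum b_j$, where the $b_j$ are the imaginary parts of the upper endpoints of the bands. They proved that the nonzero critical values have the form $|\sum\pm b_j|$, and they found the smallest amplitude when one $b_j$ exceeds the sum of the others. They conjectured \cite[Remark 5.1]{BT} that the smallest amplitude is zero in all remaining cases. Wright gave a different proof of the upper bound \cite{W2} and has carried it over to other equations, most recently modified KdV and sine-Gordon \cite{W3,W4}. To our knowledge the conjecture has remained open in genus greater than two.

All these values coincide with those of a sum of plane waves of amplitudes $b_j$. \emph{The purpose of this paper is to show that the two functions themselves coincide, up to a diffeomorphism of the torus of phases.} No smallness or separation of the bands is assumed.

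\paragraph{Description of results.}
Let $g\ge1$, and let $\alpha_j=a_j+ib_j$, $b_j>0$, $j=0,\dots,g$, be distinct points. The bands $\gamma_j$ are disjoint smooth simple Schwarz symmetric arcs, oriented from $\bar\alpha_j$ to $\alpha_j$. Put
\[
P(z)=\prod_{j=0}^g(z-\alpha_j)(z-\bar\alpha_j),\qquad B=\sum_{j=0}^gb_j,\qquad B_-=\max\bigl\{0,\ 2\max_jb_j-B\bigr\}.
\]
Let $R=\sqrt P$ be cut along the bands, with $R\sim z^{g+1}$ at infinity, and let $\mathcal R$ be its Riemann surface. As in \cite{BT}, the cycle $\mathbf A_j$, $j\geq1$, is a clockwise loop around $\gamma_j$, $\Theta$ is the Riemann Theta function of $\mathcal R$, and $\mathbf u_\infty$ is the Abel map of $\infty_+$ with base point $\bar\alpha_0$. The finite-gap solutions are
\begin{equation}\label{sol}
\psi(x,t)=e^{i\kappa(x,t)}Bf(Vx+Wt+\Om^0),\qquad
f(\Om)=\frac{\Theta(2\mathbf u_\infty+\Om)\,\Theta(0)}{\Theta(2\mathbf u_\infty)\,\Theta(\Om)}.
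\end{equation}
Here $\kappa$ is real and affine, the vectors $V,W\in\R^g$ are determined by the bands, and the initial phase $\Om^0\in\T^g=\R^g/\Z^g$ is arbitrary.

\begin{theorem}[Main Theorem]\label{main}
There are odd real-analytic maps $\theta_0,\dots,\theta_g:\T^g\to\R/\Z$ such that
\begin{equation}\label{super}
Bf(\Om)=\sum_{j=0}^gb_j\,e^{2\pi i\theta_j(\Om)}\qquad\text{for all }\Om\in\T^g,
\end{equation}
with the following properties.
\begin{enumerate}
\item The map $\Phi=(\theta_1-\theta_0,\dots,\theta_g-\theta_0)$ is a real-analytic diffeomorphism of $\T^g$.
\item At every half-period $\mathbf h\in\frac12\Z^g$ we have $\theta_0(\mathbf h)=0$ and $\Phi(\mathbf h)=\mathbf h$.
\item If the bands are vertical segments, then $\theta_j=\Om_j+\chi_j(\Om)$, where $\Om_0=0$ and the functions $\chi_j:\T^g\to\R$ are odd and real-analytic.
\end{enumerate}
\end{theorem}

Thus $\psi$ is a sum of $g+1$ waves of constant amplitudes $b_j$, and the nonlinear interaction only modulates their phases. By item 1, every configuration of relative phases occurs exactly once on $\T^g$. The next statement, together with item 2, contains all three parts of \cite[Theorem 1.2]{BT}. Its first item proves the conjecture.

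\begin{corollary}\label{amp}
\begin{enumerate}
\item The range of $B|f|$ on $\T^g$ is exactly $[B_-,B]$. In particular, $f$ has no zeros if and only if one $b_j$ exceeds the sum of the others.
\item For a half-period $\mathbf h$ put $\eps_0=1$, $\eps_j=(-1)^{2h_j}$ and $S_\eps=\sum\eps_jb_j$. The critical points of $|f|$ with $f\ne0$ are the half-periods with $S_\eps\neq0$. They are nondegenerate, of Morse index $\#\{j:\eps_jS_\eps>0\}-1$. In particular, $\Om=0$ is the only local maximum of $|f|$.
\item $\Phi$ maps the zero set of $f$ onto the space of closed planar polygons with sides $b_0,\dots,b_g$, taken up to orientation preserving isometries. For $r>0$ it maps $\{B|f|=r\}$ onto the space of polygons with sides $b_0,\dots,b_g,r$.
\item The functions $B|f|$ of two systems of $g+1$ bands differ by a diffeomorphism of $\T^g$ if and only if their numbers $b_j$ agree up to order.
\end{enumerate}
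\end{corollary}

An individual solution only sees a two-dimensional winding of $\T^g$. For typical bands this is enough to reach the zeros.

\begin{theorem}\label{generic}
For Lebesgue almost every $(\alpha_0,\dots,\alpha_g)$, with vertical bands, the following holds for every $\Om^0$. For each $t$ we have $\inf_x|\psi(x,t)|=B_-$. If $2\max b_j<B$, there is $L>0$ such that every disc of radius $L$ in the $(x,t)$ plane contains a zero of $\psi$ at which $\psi:\R^2\to\C$ is a local diffeomorphism.
\end{theorem}

The maps $\theta_j$ are obtained by integrating a vector field, and we do not give a closed formula for them. The Jacobian of $\Phi$ at the origin is explicit, however, and it gives the asymptotic probability of nearly maximal amplitudes (Corollary \ref{tail}).

The idea of the proof is to move the bands horizontally to infinite distance from each other, where superposition is linear. The critical values do not change during this motion and the critical points do not degenerate. This allows the whole deformation to be undone by a flow.

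Section \ref{sec-rhp} passes from the Riemann--Hilbert Problem (RHP) to a manifold of polynomial matrices, and Section \ref{sec-crit} studies the critical points on that manifold. The Main Theorem is proved in Section \ref{sec-def} and its consequences in Section \ref{sec-min}. Section \ref{sec-dnls} treats the defocusing equation. Two standard facts and the construction of the flow are placed in Appendices \ref{app-facts} and \ref{app-tech}. Throughout, $n=g+1$, and analytic means real-analytic when applied to real manifolds.

\section{RHP representation and the polynomial Lax matrix}\label{sec-rhp}

It is convenient to give a phase to every band, including $\gamma_0$. For $\hO=(\Om_0,\dots,\Om_g)\in\T^n$, let $Y(z)$ be a $2\times2$ matrix, holomorphic off the bands, such that
\begin{equation}\label{rhp}
Y_+=Y_-J_j\ \text{ on }\gamma_j,\qquad J_j=e^{2\pi i\Om_j\sigma_3}\,i\sigma_2,\qquad Y=\mathbf 1+Y_1/z+\cdots\ \text{ as }z\to\infty,
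\end{equation}
and $Y=O(|z-\beta|^{-1/4})$ at each branchpoint $\beta$. Here $\sigma_k$ are the Pauli matrices. By Liouville's theorem, $\det Y=1$ and $Y$ is unique. Uniqueness gives three symmetries:
\begin{itemize}
\item $Y(\bar z)^\dagger Y(z)=\mathbf 1$, since the $J_j$ are unitary;
\item adding $c$ to all the $\Om_j$ replaces $Y$ by $e^{\pi ic\sigma_3}Ye^{-\pi ic\sigma_3}$;
\item changing $\hO$ to $-\hO$ replaces $Y$ by $\sigma_2Y\sigma_2$.
\end{itemize}

We use the following known result (\cite{TVZ}; see \cite[Section 2, in particular Remark 2.2]{BT}). For $\hO=(0,\Om)$ the RHP is solvable if and only if $\Theta(\Om)\ne0$. The solution is then an explicit expression in Theta functions, it depends analytically on $\Om$, its $\Om$-derivatives obey the same bound at the branchpoints, and $-2(Y_1)_{12}=Bf(\Om)$. By the second symmetry,
\begin{equation}\label{Psi}
\Psi(\hO):=-2(Y_1)_{12}=Be^{2\pi i\Om_0}f(\Om_1-\Om_0,\dots,\Om_g-\Om_0).
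\end{equation}
At a half-period of $\T^n$ we have $J_j=\eps_ji\sigma_2$ with $\eps_j=e^{2\pi i\Om_j}=\pm1$, and the solution is elementary:
\begin{equation}\label{half}
Y=\lambda_\eps^{\sigma_2},\qquad \lambda_\eps(z)=\prod_{j=0}^g\Bigl(\frac{z-\alpha_j}{z-\bar\alpha_j}\Bigr)^{\eps_j/4}.
\end{equation}

\begin{remark}
It is known that $\Theta\ne0$ on $\T^g$ (\cite[Ch.~VI]{Fay}, \cite{BT}), so the RHP is always solvable. Here is a short argument valid for all our bands. Let $\lambda$ be $\lambda_\eps$ with all $\eps_j=1$. Since the jumps are constant and unitary, $\log(|\lambda|\,\|Y\|)$ is subharmonic in the upper half plane minus the $\alpha_j$. It is bounded above and vanishes on $\R$. Hence $\|Y\|\le|\lambda|^{-1}$ there, with the symmetric bound in the lower half plane. By Montel's theorem the set of solvable phases is closed. It is open by the Theta criterion and nonempty by \eqref{half}, so it is the whole torus.
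\end{remark}

Let $\cP$ be the space of real polynomials of degree at most $g$. We write $p_k$ for the coefficient of $z^k$ in a polynomial $p$, and $p^*(z)=\overline{p(\bar z)}$. Let $\cA$ be the real affine space, of dimension $3n$, of matrices
\[
N(z)=\begin{pmatrix}F&G\\G^*&-F\end{pmatrix},\qquad F\in z^n+\cP,\quad G=U_1+iU_2,\quad U_1,U_2\in\cP.
\]
Define
\[
\Delta(N)=-\det N=F^2+U_1^2+U_2^2,\qquad q(N)=G_g,\qquad M=\{N\in\cA:\Delta(N)=P\}.
\]
The group $O(2)$ acts on $M$ by the rotations $G\mapsto e^{i\varphi}G$ and the reflection $G\mapsto G^*$. It acts on $\T^n$ by adding $\varphi/2\pi$ to all phases and by $\hO\mapsto-\hO$. For $\ell$ in the dual space $\cP'$, extended complex linearly, put
\begin{equation}\label{X}
X_\ell N(z)=\frac i2\,\ell\Bigl(\frac{[N(w),N(z)]}{w-z}\Bigr),
\end{equation}
where $\ell$ acts in the variable $w$. This polynomial description of isospectral tori and their flows is classical \cite{Mu,Pr}. We prove the facts about it that we need.

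Let
\[
\ell_j(p)=\frac1{2\pi i}\oint_{\gamma_j}\frac{p(w)\,dw}{R(w)},\qquad j=0,\dots,g,
\]
where the loop goes counterclockwise around $\gamma_j$. By Schwarz symmetry $\ell_j\in\cP'$, and the residue at infinity gives $\sum_j\ell_j(p)=p_g$. If all $\ell_j(p)$ vanish, then $p\,dw/R$ is a holomorphic differential with zero $\mathbf A$-periods, so $p=0$. Thus $\ell_0,\dots,\ell_g$ is a basis of $\cP'$.

\begin{lemma}\label{lax}
The formula $\Lambda(\hO)=R\,Y\sigma_3Y^{-1}$ defines an injective, $O(2)$-equivariant analytic map $\Lambda:\T^n\to M$. It satisfies $q\circ\Lambda=\Psi$ and, with $N=\Lambda(\hO)$ and $\partial_j=\partial/\partial\Om_j$,
\begin{equation}\label{flow}
\partial_jN=2\pi X_{\ell_j}N.
\end{equation}
The half-period with signs $\eps\in\{\pm1\}^n$ is sent to the point $N_\eps$ given by
\begin{equation}\label{Neps}
U_2=0,\qquad F+iU_1=\prod_{j=0}^g(z-a_j+i\eps_jb_j).
\end{equation}
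\end{lemma}

\begin{proof}
Both $R$ and $Y\sigma_3Y^{-1}$ change sign across the bands, and their product $N$ is bounded at the branchpoints. So $N$ is a traceless polynomial matrix with $-\det N=P$. The expansion $N=R(\sigma_3+[Y_1,\sigma_3]/z+\cdots)$ and the first symmetry show that $N\in M$ and $q(N)=\Psi$. The other two symmetries give equivariance, since $-\sigma_2N\sigma_2=N^t$. For the solution \eqref{half},
\[
N=\tfrac12R\bigl((\lambda_\eps^2+\lambda_\eps^{-2})\sigma_3+i(\lambda_\eps^2-\lambda_\eps^{-2})\sigma_1\bigr).
\]
Hence $U_2=0$ and $F+iU_1=R\lambda_\eps^{-2}$, which is \eqref{Neps}.

To obtain \eqref{flow} we differentiate the RHP, as in \cite[Section 4]{BT}. The matrix $(\partial_jY)Y^{-1}$ vanishes at infinity and has at most inverse square root singularities. Its only jump is the additive jump $2\pi iN/R_-$ on $\gamma_j$. Therefore
\[
(\partial_jY)Y^{-1}(z)=\int_{\gamma_j}\frac{N(w)\,dw}{R_-(w)(w-z)}.
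\]
Now \eqref{flow} follows from $\partial_jN=[(\partial_jY)Y^{-1},N]$ and $\int_{\gamma_j}p\,dw/R_-=\pi i\,\ell_j(p)$.

Finally, suppose that two solutions $Y,\tilde Y$ give the same $N$. Then $\tilde Y=Y\operatorname{diag}(\eta,\eta^{-1})$, where $\eta(\infty)=1$ and $\eta_+\eta_-$ is a unimodular constant on each band. At a branchpoint $\beta$ we have $N(\beta)\neq0$, because $\det N$ has a simple zero. The entries of $N/R$ are bilinear in the two columns of $Y$, so the product of the norms of these columns is at least $c|z-\beta|^{-1/2}$ with $c>0$. Hence each column has norm comparable to $|z-\beta|^{-1/4}$. The same holds for $\tilde Y$, so $\log|\eta|$ is bounded. The function equal to $\pm\log|\eta|$ on the two sheets is then harmonic on the compact surface $\mathcal R$, and so vanishes. Thus $\eta=1$ and $\tilde Y=Y$, and the phases agree.
\end{proof}

\section{Critical points of $\Re q$}\label{sec-crit}

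For polynomials $F,G$ let
\[
\Bez(F,G)(w,z)=\frac{F(w)G(z)-F(z)G(w)}{w-z}
\]
be their Bezoutian. The $(1,2)$ entry of \eqref{X} and its coefficient of $z^g$ read
\begin{equation}\label{XG}
X_\ell G=i\,\ell\bigl(\Bez(F,G)\bigr),\qquad X_\ell\,q=i\,\ell(G).
\end{equation}
The factorization of $P$ at critical points, which appears in the next lemma, is the mechanism of Wright's proofs of the upper bounds \cite{W2,W3}. The additional fact that we need is nondegeneracy.

\begin{lemma}\label{morse}
Let $\alpha_0,\dots,\alpha_g$ be any distinct points of the upper half plane.
\begin{enumerate}
\item The map $\Delta$, from $\cA$ to the real monic polynomials of degree $2n$, is a submersion at each point of $M$. Thus $M$ is an analytic manifold of dimension $n$. Rotations act freely on it.
\item For each $N\in M$, the map $\ell\mapsto X_\ell N$ is an isomorphism $\cP'\to T_NM$.
\item The critical points of $\Re q$ on $M$ are the $2^n$ points $N_\eps$. They are nondegenerate, and $q(N_\eps)=\sum\eps_jb_j$.
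\end{enumerate}
\end{lemma}

\begin{proof}
A common root of $F,U_1,U_2$ would be a double root of $P$. Hence there is a real $c$ such that $U=U_1+cU_2$ is coprime to $F$. For $p,\tilde p\in\cP$, the derivative of $\Delta$ in the direction $(\dot F,\dot U_1,\dot U_2)=(p,\tilde p,c\tilde p)$ is $2(Fp+U\tilde p)$. By coprimality and $\deg\tilde p<\deg F$, it vanishes only for $p=\tilde p=0$. So $d\Delta$ has rank $2n$. Also $G\not\equiv0$, since $P$ is not a square. This proves item 1.

The polynomial $X_\ell N$ has degree at most $g$ and traceless Hermitian coefficients, and $\operatorname{tr}(N\,X_\ell N)=0$. Since $\Delta=\frac12\operatorname{tr}N^2$, it is tangent to $M$. By \eqref{XG},
\[
X_\ell U_1=-\ell(\Bez(F,U_2)),\qquad X_\ell U_2=\ell(\Bez(F,U_1)).
\]
So $X_\ell N=0$ implies $\ell(\Bez(F,U))=0$, and then $\ell=0$ by Proposition \ref{bez}. Item 2 follows by counting dimensions.

Since $X_\ell\Re q=-\ell(U_2)$, a point is critical exactly when $U_2=0$. In that case $P=EE^*$ with $E=F+iU_1$ monic. Thus $E$ has one root from each pair $\alpha_j,\bar\alpha_j$, which is \eqref{Neps}, and every such choice gives a point of $M$. The coefficient of $z^g$ in \eqref{Neps} gives $q(N_\eps)$. The Hessian at $N_\eps$ is
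\begin{equation}\label{hess}
X_{\ell'}X_\ell\Re q=-(\ell'\otimes\ell)\Bez(F,U_1).
\end{equation}
It is nondegenerate by Proposition \ref{bez}, because $F$ and $U_1$ are coprime when $U_2=0$.
\end{proof}

\begin{corollary}\label{comp}
$\Lambda$ is an analytic diffeomorphism of $\T^n$ onto a connected component of $M$.
\end{corollary}

\begin{proof}
By \eqref{flow} and item 2 above, $\Lambda$ is a local diffeomorphism. It is injective, and its image is open, compact and connected.
\end{proof}

\section{Separation of the bands and proof of the Main Theorem}\label{sec-def}

Choose distinct real numbers $c_0,\dots,c_g$ such that $c_j<c_k$ whenever $a_j<a_k$. If the $a_j$ are distinct, take $c_j=a_j$. For $s\ne0$ put
\[
x_j=c_j/s,\qquad d_j=\alpha_j-c_j,\qquad\alpha_j(s)=x_j+d_j.
\]
Then $\alpha_j(1)=\alpha_j$ and $\Im\alpha_j(s)=b_j$. For $0<s<1$ the real parts $a_j+(s^{-1}-1)c_j$ are distinct. Hence there is an open interval $I\supset[0,1]$ such that the $\alpha_j(s)$ are distinct for all $s\in I\setminus\{0\}$. Let $P_s$ and $M_s$ be the corresponding polynomial and manifold.

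To extend this family through $s=0$ we use partial fractions, as in the Gaudin model. With $Q=\prod(z-x_j)$, write
\[
\frac{N(z)}{Q(z)}=\sigma_3+\sum_{j=0}^g\frac{m_j}{z-x_j},\qquad
m_j=\begin{pmatrix}\rho_j&\zeta_j\\\bar\zeta_j&-\rho_j\end{pmatrix},\quad\rho_j\in\R,\ \zeta_j\in\C.
\]
For each $s\neq0$, $m=(m_0,\dots,m_g)\in\R^{3n}$ is a system of affine coordinates on $\cA$. In these coordinates $q=\sum\zeta_j$, and $O(2)$ acts by rotating or conjugating all the $\zeta_j$. Neither description involves $s$.

Fix $j$ and put $y=z-x_j$. For $k\ne j$,
\[
r_{jk}:=\frac1{z-x_k}=\frac s{c_j-c_k+sy}.
\]
The function $D_j(y)=y^2(\Delta(N)-P_s)/Q^2$ equals
\begin{equation}\label{D}
D_j=\frac12\operatorname{tr}\Bigl[\Bigl(m_j+y\sigma_3+y\sum_{k\ne j}r_{jk}m_k\Bigr)^2\Bigr]-(y-d_j)(y-\bar d_j)\prod_{k\ne j}(1-d_kr_{jk})(1-\bar d_kr_{jk}).
\end{equation}
Hence $D_j(0)$ and $D_j'(0)$ are real polynomials in $(m,s)$, and they make sense at $s=0$. Define
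\[
\cM=\{(m,s)\in\R^{3n}\times I:\ D_j(0)=D_j'(0)=0,\ j=0,\dots,g\}.
\]

\begin{lemma}\label{family}
$\cM$ is an analytic manifold, and $s:\cM\to I$ is a proper submersion. Its fiber over $s\ne0$ is $M_s$, and its fiber over $0$ is the torus
\[
M_0=\{m:\ \rho_j=-\Re d_j,\ |\zeta_j|=b_j,\ j=0,\dots,g\}.
\]
The critical points of $\Re q$ on the fibers are nondegenerate. They form $2^n$ analytic curves $N_\eps(s)$, $s\in I$, along which $q=\sum\eps_jb_j$ is constant.
\end{lemma}

\begin{proof}
Let $s\ne0$. The $2n$ numbers $D_j(0),D_j'(0)$ are the partial fraction coefficients of $(\Delta(N)-P_s)/Q^2$. So they are linear coordinates of the polynomial $\Delta(N)-P_s$, whose degree is less than $2n$. Thus the fiber is $M_s$, and by Lemma \ref{morse} the equations have rank $2n$ with respect to $m$ on it. At $s=0$,
\[
D_j(0)=\rho_j^2+|\zeta_j|^2-|d_j|^2,\qquad D_j'(0)=2(\rho_j+\Re d_j).
\]
These equations define $M_0$, and they have rank $2n$ there because $b_j>0$. So $\cM$ is a manifold and $s$ is a submersion. The equation $D_j(0)=0$ says that $\rho_j^2+|\zeta_j|^2$ equals a polynomial in $s$, which gives properness.

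For $s\ne0$ the critical points are given by Lemma \ref{morse}. Put $d_j^\eps=\Re d_j-i\eps_jb_j$. Dividing \eqref{Neps} by $Q$ and taking residues, we find that at $N_\eps(s)$ the $\zeta_j$ are real and
\[
\rho_j+i\zeta_j=-d_j^\eps\prod_{k\ne j}\Bigl(1-\frac{s\,d_k^\eps}{c_j-c_k}\Bigr).
\]
This is polynomial in $s$, and at $s=0$ it gives the point $\zeta_j=\eps_jb_j$ of $M_0$. These $2^n$ points are exactly the critical points of $\Re q=\sum b_j\cos(\arg\zeta_j)$ on $M_0$, and they are nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rotations act freely on every fiber, including $M_0$. By Lemma \ref{family} we may therefore apply Lemma \ref{moser}. It gives $O(2)$-equivariant analytic diffeomorphisms $\Xi_s:M_s\to M_0$, depending analytically on $s$, with
\[
\Xi_0=\mathrm{id},\qquad q\circ\Xi_s=q,\qquad\Xi_s(N_\eps(s))=N_\eps(0).
\]
In particular $M=M_1$ is connected, so $\Lambda:\T^n\to M$ is a diffeomorphism by Corollary \ref{comp}. Let $\Lambda_0:\T^n\to M_0$ be the parametrization $\zeta_j=b_je^{2\pi i\Om_j}$, and set
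\[
\widehat\Phi=\Lambda_0^{-1}\circ\Xi_1\circ\Lambda.
\]
This is an analytic diffeomorphism of $\T^n$. It commutes with diagonal shifts and with $\hO\mapsto-\hO$, it fixes every half-period, and
\begin{equation}\label{hat}
\Psi(\hO)=\sum_{j=0}^gb_je^{2\pi i\widehat\Phi_j(\hO)}.
\end{equation}
Put $\theta_j(\Om)=\widehat\Phi_j(0,\Om)$. Then \eqref{Psi} gives \eqref{super}, and $\Phi$ is the diffeomorphism induced by $\widehat\Phi$ on the quotient of $\T^n$ by diagonal shifts. This proves items 1 and 2.

Now let the bands be vertical, so that $c_j=a_j$. For $0<s\le1$ let $\Lambda_s:\T^n\to M_s$ be the map of Lemma \ref{lax} for the bands $x_j+i[-b_j,b_j]$. We claim that $\Lambda_s(\hO)$, in the coordinates $m$, is jointly continuous in $s\in[0,1]$ and $\hO$. Since $m_k=N(x_k)/Q'(x_k)$, equation \eqref{flow} becomes, with $r_{jj}=1/y$,
\begin{equation}\label{mflow}
\partial_jm_k=\frac12\oint\Bigl[\sigma_3+\sum_lr_{jl}m_l,\ m_k\Bigr]\,r_{jk}\prod_l(1+b_l^2r_{jl}^2)^{-1/2}\,dy.
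\end{equation}
The contour is a thin loop around $i[-b_j,b_j]$, and can be taken independent of $s$. The right side is a polynomial in $m$ whose coefficients are continuous in $s\in[0,1]$. At $s=0$ it equals $\pi i\,\delta_{jk}[\sigma_3,m_k]$, so $\Lambda_0$ also solves \eqref{mflow}. The initial value $\Lambda_s(0)=N_{(1,\dots,1)}(s)$ is continuous on $[0,1]$. The claim follows from the continuous dependence of solutions of ordinary differential equations on parameters, applied along rays from $\hO=0$.

Consequently $\Lambda_0^{-1}\circ\Xi_s\circ\Lambda_s$ is a homotopy from the identity to $\widehat\Phi$. Hence $\theta_j-\Om_j$ lifts to a function $\chi_j:\T^g\to\R$ with $\chi_j(0)=0$. The continuous function $\chi_j(\Om)+\chi_j(-\Om)$ is integer valued, and so is zero. This proves item 3.
\end{proof}

\section{Minimum, zeros and level sets of $|f|$}\label{sec-min}

\begin{proof}[Proof of Corollary \ref{amp}]
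By the Main Theorem it is enough to study $|S|$, where $S=\sum b_je^{i\varphi_j}$, on the torus of angles $\varphi_j$ modulo a common shift. This is the distance between the ends of a planar chain of segments. Its properties are well known (see \cite{KM,FS}), and we recall the short arguments.

1. The triangle inequality gives $B_-\le|S|\le B$. Collinear chains attain $B$, and also $B_-$ when $B_->0$. Suppose all $b_j\le B/2$, and let $k$ be the first index with $b_0+\dots+b_k>B/2$. The three numbers $\sum_{j<k}b_j$, $b_k$, $\sum_{j>k}b_j$ are at most $B/2$ and add up to $B$. They are the sides of a possibly degenerate triangle, so $S$ has a zero. Intermediate values are attained by connectedness.

2. We have $\partial|S|^2/\partial\varphi_j=-2b_j\Im(e^{i\varphi_j}\bar S)$. So the critical points with $S\neq0$ are the collinear chains. Changing all signs if necessary, assume $S_\eps>0$. For $e^{i\varphi_j}=\eps_je^{i\xi_j}$,
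\begin{equation}\label{taylor}
|S|^2=S_\eps^2-S_\eps\sum\eps_jb_j\xi_j^2+\Bigl(\sum\eps_jb_j\xi_j\Bigr)^2+O(|\xi|^4).
\end{equation}
Use the common shift to impose $\sum\eps_jb_j\xi_j=0$. This hyperplane is the orthogonal complement of $(1,\dots,1)$ for the form $\sum\eps_jb_j\xi_j^2$, and the form is positive on $(1,\dots,1)$. Its restriction to the hyperplane is therefore nondegenerate with $\#\{j:\eps_j=1\}-1$ positive squares. This gives the index, which equals $g$ only if all signs agree. A zero of $S$ is not a local maximum, since $S$ is analytic and not identically zero.

3. A chain with $S=0$ is a closed polygon. A chain with $|S|=r>0$ is closed by a unique further side of length $r$.

4. Sufficiency follows from the Main Theorem. Conversely, $B$ is the maximum, and by item 2 the positive critical values of index $g-1$, with multiplicity, are the numbers $B-2b_j$ with $b_j<B/2$. This determines all $b_j<B/2$. Either at most one $b_j$ remains, or $g=1$ and $b_0=b_1$. In both cases $B$ determines the rest.
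\end{proof}

\begin{remark}
For $g\ge2$, item 3 and \cite[Theorem 1]{FS} give the homology of the set $\{\Om\in\T^g:\Theta(2\mathbf u_\infty+\Om)=0\}$. Fix an index with maximal $b_j$. Let $\mu_k$ and $\mu_k'$ count the sets of $k+1$ indices containing it for which $\sum b_j<B/2$ and $\sum b_j=B/2$, respectively. Then for $0\le k\le g-2$ the $k$-th homology group is free of rank $\mu_k+\mu_k'+\mu_{g-2-k}$. For instance, for five bands with equal $b_j$ the zero set is a closed orientable surface of genus four, wherever the bands are placed.
\end{remark}

\begin{corollary}\label{tail}
Let $\mathbb A_{jk}=\oint_{\mathbf A_j}z^{g-k}dz/R$, $j,k=1,\dots,g$, and let $\Om$ be uniformly distributed on $\T^g$. As $\delta\to0^+$,
\[
\operatorname{Prob}\{B|f(\Om)|>B-\delta\}\sim
\frac{(2\pi\delta)^{g/2}}{\Gamma(1+g/2)\,|\det\mathbb A|\,\prod_{j<k}|\alpha_j-\bar\alpha_k|}\,\sqrt{\frac B{b_0\cdots b_g}}.
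\]
\end{corollary}

\begin{proof}
Take all $\eps_j=1$ and $\xi_0=0$ in \eqref{taylor}. The quadratic part of $2(B-|S|)$ is $\sum b_j\xi_j^2-B^{-1}(\sum b_j\xi_j)^2$, with determinant $b_0\cdots b_g/B$. So the set $\{|S|>B-\delta\}$ has normalized measure asymptotic to
\[
\frac{(\delta/2\pi)^{g/2}}{\Gamma(1+g/2)}\sqrt{\frac B{b_0\cdots b_g}}.
\]
This set shrinks to the origin, so we must divide by $|\det d\Phi(0)|$. That number equals $|\det d\widehat\Phi(0)|$, because $d\widehat\Phi$ fixes $(1,\dots,1)$.

Let $\mathbb L=(\ell_j(w^k))_{j,k=0}^g$. Computing the Hessian of $\Re\Psi$ at $0$ from \eqref{hat}, and again from \eqref{flow} and \eqref{hess}, we get
\[
|\det d\widehat\Phi(0)|^2\,b_0\cdots b_g=|\det\mathbb L|^2\,|\det\Bez(F,U_1)|.
\]
Since $\sum\ell_j(p)=p_g$, we have $|\det\mathbb L|=(2\pi)^{-g}|\det\mathbb A|$. With $E=F+iU_1=\prod(z-\bar\alpha_j)$ we have $\Bez(F,U_1)=\Bez(E,U_1)$ and $U_1=(E-E^*)/2i$. Proposition \ref{bez} gives
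\[
|\det\Bez(F,U_1)|=2^{-n}\prod_{j,k}|\bar\alpha_j-\alpha_k|=b_0\cdots b_g\prod_{j<k}|\alpha_j-\bar\alpha_k|^2.
\]
Hence $|\det d\Phi(0)|=(2\pi)^{-g}|\det\mathbb A|\prod_{j<k}|\alpha_j-\bar\alpha_k|$, and the formula follows.
\end{proof}

For Theorem \ref{generic} we need the standard expressions for $V$ and $W$ (see \cite[eq.~(5)]{BET}). Write the normalized holomorphic differentials as $\omega_j=(\varkappa_{j,1}z^{g-1}+\varkappa_{j,2}z^{g-2}+\cdots)dz/R$. Up to nonzero absolute constants, $V_j$ is $\varkappa_{j,1}$ and $W_j$ is $\varkappa_{j,2}+\varkappa_{j,1}\sum a_k$. If $\deg p<g$, then $p\,dz/R=-2\pi i\sum_{j\ge1}\ell_j(p)\omega_j$. Therefore
\begin{equation}\label{VW}
\sum_{j=1}^gV_j\ell_j(p)=C_1p_{g-1},\qquad\sum_{j=1}^gW_j\ell_j(p)=C_2\Bigl(p_{g-2}+p_{g-1}\sum a_k\Bigr),
\end{equation}
with nonzero real constants $C_1,C_2$.

\begin{proof}[Proof of Theorem \ref{generic}]
\emph{Step 1: the winding is dense.} The parameters with distinct $a_j$ form finitely many convex open sets, each invariant under $a\mapsto a/s$, $s>0$. On each of them $V$ is analytic. Apply \eqref{VW} to the bands centered at $x_j=a_j/s$ and to
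\[
p^{(k)}=Q(z)\Bigl(\frac1{z-x_k}-\frac1{z-x_0}\Bigr),\qquad k=1,\dots,g.
\]
This polynomial has degree $g-1$ and leading coefficient $(a_k-a_0)/s$. For $j\ge1$, as $s\to0^+$,
\[
\ell_j(p^{(k)})=\frac1{2\pi i}\oint(r_{jk}-r_{j0})\prod_l(1+b_l^2r_{jl}^2)^{-1/2}dy\to\delta_{jk}.
\]
Hence $sV_k\to C_1(a_k-a_0)$. So for $\nu\in\Z^g\setminus\{0\}$ the function $\nu\cdot V$ does not vanish identically on any of the convex sets, and its zeros form a null set. For almost every $\alpha$, therefore, every orbit of $\Om\mapsto\Om+Vx$ is dense. The statement about the infimum now follows from Corollary \ref{amp}.

\emph{Step 2: there is a transversal zero.} Let $2\max b_j<B$, which forces $g\ge2$. At a zero of $f$ we have $\deg G<g$. By \eqref{flow}, \eqref{XG} and \eqref{VW}, the derivatives of $Bf$ along $V$ and $W$ at this point are
\[
2\pi iC_1G_{g-1}\qquad\text{and}\qquad2\pi iC_2\Bigl(G_{g-2}+G_{g-1}\sum a_k\Bigr).
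\]
They are independent over $\R$ exactly when
\begin{equation}\label{trans}
\Im\bigl(G_{g-1}\overline{G_{g-2}}\bigr)\ne0.
\end{equation}

Let $\cA_0$ be the open subset of the affine space $\{N\in\cA:q(N)=0\}$ on which $\Delta(N)$ has simple roots and $U_1,U_2$ are linearly independent. These roots are nonreal, as $\Delta(N)\ge0$ on $\R$. By Lemma \ref{morse} and \eqref{XG}, the map $(\Delta,q)$ on $\cA$ is a submersion at the points of $\cA_0$. So $\Delta|_{\cA_0}$ is a submersion. Condition \eqref{trans} fails only on a null subset of $\cA_0$. Apply Fubini's theorem in countably many charts in which $\Delta|_{\cA_0}$ is a projection. It follows that for almost every $P$ the fiber $M\cap\cA_0$ is either empty or contains a point satisfying \eqref{trans}. Since $\alpha\mapsto P$ is a local diffeomorphism, this holds for almost every $\alpha$.

We may also assume that no sum $\sum\pm b_j$ vanishes. By Corollary \ref{amp} there is $N\in M$ with $q(N)=0$. If its $U_1,U_2$ were dependent, a rotation would take $N$ to some $N_\eps$, and then $\sum\eps_jb_j=0$. So $M\cap\cA_0$ is nonempty and contains a point satisfying \eqref{trans}. The map $\Lambda$ is onto $M$, and \eqref{trans} is invariant under rotations. Hence $f$ has a zero $\Om^*$ at which its derivatives along $V$ and $W$ are independent.

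\emph{Step 3: recurrence.} By the implicit function theorem, $\Om^*$ has a neighborhood $O$ such that, for each $\Om\in O$, the function $f(\Om+Vx+Wt)$ has a nondegenerate zero with $x^2+t^2<1$. By Step 1 and compactness of $\T^g$, there is $L'$ such that every orbit segment $\{\Om+Vx:|x|\le L'\}$ meets $O$. Take $L=L'+1$. The factor $e^{i\kappa}$ in \eqref{sol} does not affect nondegeneracy of a zero.
\end{proof}

\section{Defocusing NLS}\label{sec-dnls}

For the equation $i\psi_t+\psi_{xx}-2|\psi|^2\psi=0$ the bands are disjoint real segments $\gamma_j=[a_j-b_j,a_j+b_j]$, oriented from left to right, and $P=\prod((z-a_j)^2-b_j^2)$. The RHP \eqref{rhp} is solvable for all real phases \cite{DIZ}. With $f$ as in \eqref{sol} and base point $a_0-b_0$, one has $2i(Y_1)_{12}=-Bf(\Om)$ for $\hO=(0,\Om)$, and $|\psi|=B|f|$ along the winding \cite[Remark 2.2 and Section 6]{BT}.

\begin{theorem}
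For real bands, Theorem \ref{main}, including the representation in item 3, and Corollary \ref{amp} hold with $b_j$ equal to half the length of $\gamma_j$.
\end{theorem}

\begin{proof}
We go through the changes in Sections \ref{sec-rhp}--\ref{sec-def}. The first symmetry of $Y$ becomes $Y(\bar z)^\dagger\sigma_3Y(z)=\sigma_3$. Accordingly we take
\[
N=\begin{pmatrix}F&-iG\\-iG^*&-F\end{pmatrix},\qquad\Delta(N)=F^2-U_1^2-U_2^2,\qquad q=G_g.
\]
Then $q\circ\Lambda$ is again the right side of \eqref{Psi}. Equivariance and injectivity of $\Lambda$, and formulas \eqref{flow} and \eqref{XG}, are unchanged.

Let $M$ be the part of $\{\Delta=P\}$ on which $F$ has a zero in every band. These $n$ zeros are then simple, and $F$ has no others. On $\{\Delta=P\}$, any real zero of $F$ satisfies $P=-|G|^2\le0$ and so lies in a band. Since simple real zeros stay real under perturbation, $M$ is open and closed in $\{\Delta=P\}$.

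The proof of Lemma \ref{morse} applies once we identify the points with $U_2=0$. At such a point $P=E_+E_-$, where $E_\pm=F\pm U_1$. If both endpoints of a band are roots of the same factor, then $F=(E_++E_-)/2$ has the same nonzero sign at both, which is impossible on $M$. Thus
\[
E_\pm=\prod_{j=0}^g(z-a_j\pm\eps_jb_j),\qquad q=\sum\eps_jb_j.
\]
Conversely, for these $E_\pm$ the polynomial $F$ changes sign on every band, so they define points $N_\eps\in M$. Formula \eqref{half}, with $a_j+b_j$ and $a_j-b_j$ in place of $\alpha_j$ and $\bar\alpha_j$, gives $F+U_1=R\lambda_\eps^{-2}=E_+$. So $\Lambda$ sends the half-periods to the $N_\eps$, and by connectedness it takes values in $M$.

In Section \ref{sec-def} take $x_j=a_j/s$, multiply the off-diagonal entries of $m_j$ by $-i$, and replace $d_j,\bar d_j$ in \eqref{D} by $b_j,-b_j$. For a suitable $I$ the bands remain disjoint, and $M_0=\{\rho_j=0,\ |\zeta_j|=b_j\}$. In the definition of $\cM$ add the condition that for each $j$ the function
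\[
yF/Q=\rho_j+y+y\sum_{k\ne j}r_{jk}\rho_k
\]
has a zero $y\in[-b_j,b_j]$. This condition holds on $M_0$, and it is closed. It is also open in the solution set of the equations: the zero is simple, and the identity $D_j\equiv0$ forces a real zero near $[-b_j,b_j]$ to satisfy $y^2\le b_j^2$. So $\cM$ is a manifold and $s$ is a submersion.

The zeros $z_k$ of $F$ satisfy $|z_k-x_k|\le b_k<|x_j-x_k|$ for $j\neq k$. Hence $|\rho_j|=|F(x_j)/Q'(x_j)|\le2^gb_j$. The equation $D_j(0)=0$ then bounds $\zeta_j$, which gives properness. The critical curves are
\[
\rho_j\pm\zeta_j=\pm\eps_jb_j\prod_{k\ne j}\Bigl(1\pm\frac{s\,\eps_kb_k}{a_j-a_k}\Bigr),
\]
so Lemma \ref{family} holds. The proof of Theorem \ref{main} now applies, with $-b_l^2$ in place of $b_l^2$ in \eqref{mflow} and a thin loop around $[-b_j,b_j]$. Corollary \ref{amp} used only that theorem.
\end{proof}

\appendix

\section{Some basic facts about Bezoutians and analytic equations}\label{app-facts}

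The first fact is the classical expression of the resultant as a B\'ezout determinant.

\begin{proposition}\label{bez}
Let $F$ be a monic complex polynomial with roots $z_1,\dots,z_n$, and let $\deg U<n$. The $n\times n$ matrix of coefficients of $\Bez(F,U)$ has determinant $\pm\prod U(z_k)$. In particular, it is invertible if $F$ and $U$ are coprime.
\end{proposition}

\begin{proposition}[\cite{Ca,Gr}]\label{cartan}
Let $A:\mathcal E\to\mathcal E'$ be an analytic morphism of vector bundles, not necessarily of constant rank, over a second countable analytic manifold. Let $e$ be an analytic section of $\mathcal E'$. If the equation $AZ=e$ has an analytic solution near every point, then it has a global analytic solution.
\end{proposition}

Indeed, the differences of local solutions form a $1$-cocycle in the coherent sheaf $\ker A$, and $H^1$ of this sheaf vanishes by Cartan's Theorem B for real-analytic manifolds. For the $C^\infty$ version of the Main Theorem, which suffices for Section \ref{sec-min}, a partition of unity can replace this proposition.

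\section{Technical results}\label{app-tech}

The following lemma uses the homotopy method of Moser \cite{Mo} and Mather \cite{Ma}. Its hypothesis concerns only the real part of $q$, but the circle symmetry yields a conclusion about the complex function.

\begin{lemma}\label{moser}
Let $I\ni0$ be an open interval and $s:\cM\to I$ a proper analytic submersion with fibers $M_s$ of dimension $g+1$. Let $O(2)$ act analytically on $\cM$ preserving $s$, with rotations acting freely. Let $q:\cM\to\C$ be analytic and equivariant for the standard action on $\C$. Suppose that the critical points of $\Re q$ on the fibers are nondegenerate and form finitely many analytic curves $N_\eps(s)$, $s\in I$, on each of which $\Re q$ is constant.

Then there are equivariant analytic diffeomorphisms $\Xi_s:M_s\to M_0$, depending analytically on $s$, such that $\Xi_0=\mathrm{id}$, $q\circ\Xi_s=q$ and $\Xi_s(N_\eps(s))=N_\eps(0)$.
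\end{lemma}

\begin{proof}
Write $q=u+iv$. Let $K$ be the generator of rotations, so that $K$ has no zeros and $Ku=-v$. We look for an invariant analytic vector field $Z$ on $\cM$ with
\begin{equation}\label{Z}
Zs=1,\qquad Zu=Zv=0.
\end{equation}

We first work near the orbit of a point $p\in M_{s_0}$. It is enough to solve \eqref{Z} at the points of a small analytic hypersurface $\Sigma\ni p$ transversal to $K$, where $Z$ need not be tangent to $\Sigma$. Such a solution extends uniquely to a rotation invariant field near the orbit, and the extension satisfies \eqref{Z} by equivariance of $q$.

If $du$ and $dv$ are independent on $T_pM_{s_0}$, then $(s,u,v)$ is a submersion near $p$, and \eqref{Z} is solvable. Otherwise $p$ is a critical point of $\Re(e^{i\varphi}q)$ on the fiber for some $\varphi$. After moving $p$ along its orbit, we may assume that $p=N_\eps(s_0)$. We choose $\Sigma$ to contain the curve $N_\eps(s)$ for $s$ near $s_0$. This is possible because $K$ is tangent to the fibers and the curve is transversal to them.

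Let $H$ be the Hessian of $u$ on the fiber at $p$. Differentiating $Ku=-v$ gives
\[
dv(\xi)=-H(\xi,K),\qquad\xi\in T_pM_{s_0}.
\]
As $H$ is nondegenerate, $dv\ne0$ on $T_pM_{s_0}$, and its kernel there is the $H$-orthogonal complement $K^\perp$. Hence $(s,v)$ is a submersion near $p$. Near $p$, choose an analytic field $Z_0$ with $Z_0s=1$, $Z_0v=0$, and an analytic frame $Z_1,\dots,Z_g$ of $\ker ds\cap\ker dv$. Put $y_k=Z_ku$ for $k=1,\dots,g$.

The functions $s,y_1,\dots,y_g$ are local coordinates on $\Sigma$. To see this, let $\xi\in T_p\Sigma$ be annihilated by their differentials. Then $\xi$ is tangent to the fiber, and $H(\xi,Z_k)=dy_k(\xi)=0$ for all $k\geq1$. So $\xi\in(K^\perp)^\perp=\R K$, and transversality gives $\xi=0$. This argument remains valid when $K\in K^\perp$, that is, when $q(p)=0$.

The $y_k$ vanish on the critical curve, so near $p$ this curve is the axis $y_1=\dots=y_g=0$ of $\Sigma$. On the curve, $Z_0-dN_\eps/ds$ is tangent to the fiber and is therefore annihilated by $du$. Thus, on the curve,
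\[
Z_0u=\frac d{ds}\,u(N_\eps(s))=0.
\]
It follows that $Z_0u=\sum_{k=1}^g h_ky_k$ on $\Sigma$ near $p$, with analytic $h_k$. Then $Z=Z_0-\sum h_kZ_k$ solves \eqref{Z} along $\Sigma$.

Rotation invariant vector fields are the sections of the analytic vector bundle $T\cM/SO(2)$ over the manifold $\cM/SO(2)$. The map $Z\mapsto(Zs,Zq)$ is a morphism from this bundle to $\R\oplus(\cM\times_{SO(2)}\C)$. Proposition \ref{cartan} now gives a global rotation invariant analytic solution of \eqref{Z}. Averaging it with its image under the reflection makes it $O(2)$-invariant.

Since $s$ is proper and $Zs=1$, the flow of $Z$ for time $-s$ is defined on all of $M_s$ and maps it diffeomorphically onto $M_0$. Call this map $\Xi_s$. It is analytic and equivariant, and it preserves $q$. Finally, $\Xi_s(N_\eps(s))$ is a critical point of $u$ on $M_0$ that depends continuously on $s$, so it equals $N_\eps(0)$.
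\end{proof}

\end{document}
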